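\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{observation}[definition]{Observation}

\newcommand{\avg}[1]{[\![#1]\!]}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{\bf\Large Flag algebra certificates cannot show that $2/9$ is a jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether $2/9$ is a jump for $3$-graphs. Every known jump above $2/9$ comes from the flag algebra approach of Baber and Talbot [Combinatorics, Probability and Computing, \textbf{20} (2011) 161--171]. We show that this approach cannot answer Erd\H{o}s's question at any order: whichever $3$-graphs of Lagrangian above $2/9$ are forbidden, every flag algebra bound of order $N$ is at least $2/9+cN^{-6}$, where $c>0$ is an absolute constant. Degree conditions do not yield an exact certificate either. The obstruction is a family of arbitrarily large $3$-graphs that cover all pairs and have Lagrangian exactly $2/9$. We also show that there is no counterexample whose weight concentrates on boundedly many vertices. The question itself remains open.
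\end{abstract}

\section{Introduction}\label{SEC:Introduction}

An \emph{$r$-graph} $G$ is a set of $r$-element subsets, called \emph{edges}, of a finite set $V(G)$. For a family $\mathcal F$ of $r$-graphs, let $\mathrm{ex}(n,\mathcal F)$ be the largest number of edges in an $n$-vertex $r$-graph that has no subgraph in $\mathcal F$. The \emph{Tur\'an density} of $\mathcal F$ is
\[
\pi(\mathcal F):=\lim_{n\to\infty}\mathrm{ex}(n,\mathcal F)\Big/\binom nr,
\]
and $\Pi^{(r)}_\infty$ is the set of Tur\'an densities of all (possibly infinite) families. See Keevash~\cite{Keevash} for a survey.

For $r\ge3$ these numbers can be complicated. Liu and Pikhurko showed that finite families have densities of unbounded algebraic degree~\cite{LP23} and that $\Pi_\infty^{(r)}$ contains intervals~\cite{LP26}, while Li and Liu~\cite{LiLiuTuring} obtained undecidability results in large uniformity.

The oldest question about $\Pi_\infty^{(r)}$ concerns its gaps. A number $\alpha\in[0,1)$ is a \emph{jump} for $r$-graphs if $\Pi^{(r)}_\infty\cap(\alpha,\alpha+c)=\emptyset$ for some $c>0$. Erd\H{o}s~\cite{Erdos64} proved that all numbers below $r!/r^r$ are jumps, and he offered \$500 for deciding whether $r!/r^r$ is one. Frankl and R\"odl~\cite{FR} found the first non-jumps, and Liu and Mubayi~\cite{LM} showed that $4/9$ is a non-jump for $r=3$. Recently Gu showed that $r!/r^r$ is a non-jump for all $r\ge5$, see~\cite[Theorem~3]{GS}. The basic case is still open.

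\begin{problem}[Erd\H{o}s]\label{PROB:Erdos}
Is $2/9$ a jump for $3$-graphs?
\end{problem}

Let $\lambda(F)$ denote the Lagrangian of a $3$-graph $F$, normalised so that a single edge has Lagrangian $2/9$. Frankl and R\"odl~\cite{FR} proved that $\alpha$ is a jump if and only if there is a finite family $\mathcal F$ with $\pi(\mathcal F)\le\alpha$ and $\lambda(F)>\alpha$ for all $F\in\mathcal F$. Call a (possibly infinite) family \emph{admissible} if all its members have Lagrangian larger than $2/9$. Thus Problem~\ref{PROB:Erdos} asks whether some finite admissible family satisfies $\pi(\mathcal F)\le 2/9$.

Baber and Talbot~\cite{BT} used Razborov's flag algebras~\cite{Razborov} to find an admissible family with $\pi(\mathcal F)\le0.2299$, and so obtained the first jumps above $2/9$. They also reported numerical evidence that a jump at $2/9$ would have length at most $0.00009254$. This leaves open the possibility that a larger family and a larger computation would reach $2/9$. Our main result rules this out. (Certificates and their order are defined in Section~\ref{SEC:Prelim}.)

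\begin{theorem}\label{THM:gap}
There is an absolute constant $c>0$ such that the following holds for every admissible family $\mathcal F$ and every $N\ge1$. If $\pi(\mathcal F)\le\alpha$ has a flag algebra certificate of order $N$, then
\[
\alpha\ge \frac29+\frac{c}{N^{6}}.
\]
\end{theorem}

Certificates are often strengthened by using that extremal hypergraphs are almost regular, as in the differential method of~\cite{Razborov}, or by multiplying the target inequality by a positive quantity. Neither device produces an exact certificate here.

\begin{theorem}\label{THM:extended}
For no admissible family $\mathcal F$ does the inequality $\pi(\mathcal F)\le2/9$ have an extended certificate.
\end{theorem}

Both theorems come from the following construction. Let $T_n$ be the $3$-graph on $\{a_i,b_i,c_i\colon i\in[n]\}$ whose edges are
\begin{enumerate}
\item[(a)] all $a_ib_jc_k$ in which $i,j,k$ are all equal or all distinct, and
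\item[(b)] all $a_ib_ib_j$, $b_ic_ic_j$ and $c_ia_ia_j$ with $i\ne j$.
\end{enumerate}
A $3$-graph \emph{covers pairs} if every two of its vertices lie in a common edge.

\begin{theorem}\label{THM:Tn}
For every $n\ge2$, the $3$-graph $T_n$ covers pairs, has $3n$ vertices and $n^3$ edges, and satisfies $\lambda(T_n)=2/9$.
\end{theorem}

Hence, if $2/9$ is a jump, the balanced blowups of all the $T_n$ are asymptotically extremal for every family that witnesses this. Other $3$-graphs with Lagrangian $2/9$ arise from crossed blowups of an edge (compare~\cite{HLLMZ}), but symmetrisation reduces those to a single edge. It does not apply to $T_n$, since $T_n$ covers pairs.

Near one of its edges, $T_4$ has a direction in which the loss of density is the form of Choi and Lam~\cite{CL}, which is non-negative but not a sum of squares. Such a degenerate direction might suggest a counterexample nearby. Our last result shows that there is none, not even among $3$-graphs of unbounded order.

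\begin{theorem}\label{THM:concentrated}
For every $\alpha\in(0,4/9)$ and $k\ge1$ there is $\delta>0$ such that no $3$-graph $G$ with $\alpha<\lambda(G)<\alpha+\delta$ has an optimal weighting that gives total weight at least $1-\delta$ to a set of at most $k$ vertices.
\end{theorem}

Hatami and Norine~\cite{HN} and Blekherman, Raymond, Singh and Thomas~\cite{BRST} earlier gave true graph density inequalities that have no sum-of-squares proofs. Passing to lowest-order terms at a zero is a classical way to exclude sums of squares, see~\cite{Reznick}, and Stengle~\cite{Stengle} used approximation theory to bound the degree of such representations from below. The result closest to Theorem~\ref{THM:concentrated} is the compactness theorem of Li and Liu~\cite[Section~3]{LiLiuUniform}, which gives attainment of limits of Lagrangians under a different hypothesis.

We stress that we do not solve Problem~\ref{PROB:Erdos}. The results above only restrict what a proof or a counterexample can look like.

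\section{Preliminaries}\label{SEC:Prelim}

Here we fix notation, define certificates, and record two facts about polynomials and entire functions.

A \emph{weighting} of a $3$-graph $G$ is a probability vector $x=(x_v)_{v\in V(G)}$. For real vectors $x,y,z$ put
\[
P(x,y,z):=\sum_{(u,v,w)\colon\{u,v,w\}\in G}x_uy_vz_w\quad\text{and}\quad P(x):=P(x,x,x).
\]
The \emph{Lagrangian} $\lambda(G)$ is the maximum of $P(x)$ over all weightings, and a weighting that attains it is \emph{optimal}. The \emph{link} of a vertex $v$ consists of the pairs that form an edge with $v$. The \emph{degree} of $v$ is
\[
d_v(x):=\frac13\,\frac{\partial P}{\partial x_v}(x)=2\sum_{uw\text{ in the link of }v}x_ux_w .
\]
If $x$ is optimal, then $d_v(x)=\lambda(G)$ whenever $x_v>0$. If moreover $x$ has minimum support, then this support induces a $3$-graph that covers pairs, see~\cite{FR}.

A \emph{homomorphism} $F\to G$ is a vertex map that sends edges to edges. One exists exactly when $F$ is contained in a blowup of $G$. We call $G$ \emph{$\mathcal F$-hom-free} if no member of $\mathcal F$ has a homomorphism to $G$. Pushing a weighting forward along a homomorphism $F\to G$ shows that $\lambda(F)\le\lambda(G)$, which gives the following.

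\begin{observation}\label{OBS:free}
If $\mathcal F$ is admissible and $\lambda(G)\le2/9$, then $G$ is $\mathcal F$-hom-free.
\end{observation}

For a sequence $\mathbf u=(u_1,\dots,u_m)$ of vertices of $G$, with repetitions allowed, let $G[\mathbf u]$ be the $3$-graph on $[m]$ in which $ijk$ is an edge if $\{u_i,u_j,u_k\}\in G$. Write $x_{\mathbf u}:=x_{u_1}\cdots x_{u_m}$. A \emph{$(k,\ell)$-test} is a real function $f$ on the set of $3$-graphs with vertex set $[k+\ell]$, and its \emph{order} is $k+2\ell$. For $\bv\in V(G)^k$ define
\[
f_\bv(x):=\sum_{\bw\in V(G)^\ell}f(G[\bv,\bw])\,x_\bw
\quad\text{and}\quad
\avg{f^2}(x):=\sum_{\bv\in V(G)^k}x_\bv\, f_\bv(x)^2 .
\]

\begin{definition}\label{DEF:cert}
A \emph{certificate of order $N$} for $\pi(\mathcal F)\le\alpha$ is a finite list of tests $f_1,f_2,\dots$, each of order at most $N$, such that
\begin{equation}\label{eq:cert}
\alpha-P(x)=\sum_i\avg{f_i^2}(x)
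\end{equation}
for every weighting $x$ of every $\mathcal F$-hom-free $3$-graph.
\end{definition}

Every feasible solution of the usual semidefinite program on $N$-vertex $3$-graphs, as in~\cite{BT}, gives such a certificate. Indeed, a linear combination of flags with $k$ labelled and $\ell$ unlabelled vertices is a $(k,\ell)$-test that vanishes outside the given type. Each positive semidefinite matrix splits into squares of such combinations, and the non-negative slack terms form the square of an $(N,0)$-test. Evaluating the resulting flag algebra identity on the limit of the blowups of $G$ with part ratios $x$ gives~\eqref{eq:cert}.

For a $(1,\ell)$-test $h$ put
\[
D_h(x):=\sum_{v}x_v\,h_v(x)\bigl(d_v(x)-P(x)\bigr).
\]
This vanishes whenever all vertices of positive weight have the same degree.

\begin{definition}\label{DEF:extended}
An \emph{extended certificate} for $\pi(\mathcal F)\le2/9$ is an identity
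\begin{equation}\label{eq:ext}
m(x)\Bigl(\frac29-P(x)\Bigr)=\sum_i\avg{f_i^2}(x)+D_h(x),
\end{equation}
valid for every weighting of every $\mathcal F$-hom-free $3$-graph. Here the $f_i$ are finitely many tests, $h$ is a $(1,\ell)$-test, and $m$ is a $(0,\ell')$-test that is positive at the uniform weighting of a single edge.
\end{definition}

This also covers minimum degree assumptions. A term $\sum_vx_vh_v(x)(d_v(x)-2/9)$ with $h\ge0$ equals $D_h(x)$ minus a non-negative multiple of $2/9-P(x)$, and that multiple can be absorbed into $m$.

Throughout the paper we write
\[
S(a,b,c):=ab^2+bc^2+ca^2-3abc\quad\text{and}\quad M(u_1,u_2,u_3):=S(u_1^2,u_2^2,u_3^2).
\]
The first assertion of the next lemma is due to Choi and Lam~\cite{CL}; we include the short proof.

\begin{lemma}\label{LEM:CL}
The form $M$ is not a sum of squares of real polynomials. Moreover, there is $\kappa>0$ such that
\[
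\max_{u\in[-1,1]^3}\Bigl|M(u)-\sum_jq_j(u)^2\Bigr|\ge\kappa
\]
for every finite list of real polynomials $q_j$ of degree at most $3$.
\end{lemma}

\begin{proof}
Suppose that $M=\sum_jq_j^2$. Then each $q_j$ is a cubic form. As $M$ has no term $u_i^6$, no $q_j$ contains $u_i^3$. As $M$ has none of the terms $u_1^4u_2^2$, $u_2^4u_3^2$, $u_3^4u_1^2$, it follows that no $q_j$ contains $u_1^2u_2$, $u_2^2u_3$ or $u_3^2u_1$. So each $q_j$ is a combination of $u_1u_2^2$, $u_2u_3^2$, $u_3u_1^2$ and $u_1u_2u_3$. The coefficient of $u_1^2u_2^2u_3^2$ in $q_j^2$ is then a square, whereas in $M$ it equals $-3$. This is a contradiction.

The polynomials of degree at most $3$ form a space of dimension $20$. Diagonalising the Gram matrix shows that every sum of their squares is a sum of $20$ such squares. If these sums converged to $M$ on the cube, then the $20$ polynomials would stay bounded, and a convergent subsequence would express $M$ as a sum of squares.
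\end{proof}

We also need the following consequence of the Phragm\'en--Lindel\"of principle, see~\cite[Theorem~6.2.4]{Boas}.

\begin{lemma}\label{LEM:PL}
If an entire function $E$ has exponential type at most $\sigma$ and $|E|\le C$ on $\mathbb R$, then $|E(z)|\le Ce^{\sigma|\operatorname{Im}z|}$ for all $z\in\mathbb C$.
\end{lemma}

\section{Proofs of the theorems}\label{SEC:Proof}

We begin with Theorem~\ref{THM:Tn}, on which Theorems~\ref{THM:gap} and~\ref{THM:extended} depend. In the next proof a vertex and its weight are denoted by the same letter.

\begin{proof}[Proof of Theorem~\ref{THM:Tn}]
The edges of kind (b) already cover all pairs, and the number of edges is $n+n(n-1)(n-2)+3n(n-1)=n^3$. So the uniform weighting has value $2/9$. Fix an optimal weighting $x$. We have to show that $P(x)\le2/9$.

Suppose first that $a_i,b_i,c_i$ are all positive for some $i$. Let $j,k$ range over distinct indices other than $i$, and partition the vertex set into
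\[
U_1:=\{a_i\}\cup\{c_j\colon j\ne i\},\quad U_2:=\{b_i\}\cup\{a_j\colon j\ne i\},\quad U_3:=\{c_i\}\cup\{b_j\colon j\ne i\}.
\]
The links of $a_i$, $b_i$ and $c_i$ are as follows.
\[
\begin{array}{c|lllll}
a_i& b_ic_i& b_ib_j& c_ia_j& b_jc_k& c_ja_j\\
b_i& c_ia_i& c_ic_j& a_ib_j& c_ja_k& a_jb_j\\
c_i& a_ib_i& a_ia_j& b_ic_j& a_jb_k& b_jc_j
\end{array}
\]
No pair occurs twice in this table, and every pair in it meets two different parts. Writing $w_1,w_2,w_3$ for the weights of the parts, we obtain
\[
3P(x)=d_{a_i}(x)+d_{b_i}(x)+d_{c_i}(x)\le2(w_1w_2+w_2w_3+w_3w_1)\le\frac23 .
\]

So assume that $a_ib_ic_i=0$ for every $i$. Let $X:=\sum_ia_i$, $Y:=\sum_ib_i$ and $Z:=\sum_ic_i$. We obtain $T_n$ from the complete tripartite $3$-graph by replacing, for all $i\ne j$, the edge $a_ib_ic_j$ by $a_ib_ib_j$, and cyclically. Hence
\begin{equation}\label{eq:Tn}
\frac{P(x)}6=XYZ+\sum_i\Bigl(a_ib_i(Y-Z)+b_ic_i(Z-X)+c_ia_i(X-Y)-S(a_i,b_i,c_i)\Bigr).
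\end{equation}
Write $t_+:=\max\{t,0\}$. If $c_i=0$, then the $i$-th summand is $a_ib_i(Y-Z-b_i)\le a_i(Y-Z)_+^2/4$. The cases $a_i=0$ and $b_i=0$ are symmetric. Therefore
\[
\frac23P(x)\le4XYZ+X(Y-Z)_+^2+Y(Z-X)_+^2+Z(X-Y)_+^2 .
\]
By cyclic symmetry we may assume that $X\le Y$ and $X\le Z$. If $Y\le Z$, then the right-hand side equals $Y(X+Z)^2$. If $Y>Z$, then it equals $(X+Y)(XY+Z^2)$, which is at most $Z(X+Y)^2$ because $(Z-X)(Z-Y)\le0$. In both cases the AM--GM inequality bounds it by $4/27$, as required.
\end{proof}

Let $T$ be the subgraph of $T_4$ induced by $a:=a_1$, $b:=b_1$, $c:=c_1$, $A:=a_2$, $B:=b_3$ and $C:=c_4$. Its edges are
\[
ABC,\quad aBC,\quad AbC,\quad ABc,\quad abB,\quad bcC,\quad caA,\quad abc .
\]
By Theorem~\ref{THM:Tn} and Observation~\ref{OBS:free}, the $3$-graph $T$ is $\mathcal F$-hom-free for every admissible $\mathcal F$. This is the only property of $\mathcal F$ that the next two proofs use.

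For $X+Y+Z=1$ and $s=(s_1,s_2,s_3)$, we give $T$ the weighting
\begin{equation}\label{eq:weights}
\begin{aligned}
x_a&=Xs_1,& x_b&=Ys_2,& x_c&=Zs_3,\\
x_A&=X(1-s_1),& x_B&=Y(1-s_2),& x_C&=Z(1-s_3).
\end{aligned}
\end{equation}
Identity~\eqref{eq:Tn} holds for all weightings, and here it reads
\begin{equation}\label{eq:T}
\frac{P(x)}6=XYZ+x_ax_b(Y-Z)+x_bx_c(Z-X)+x_cx_a(X-Y)-S(x_a,x_b,x_c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:gap}]
Take $X=Y=Z=1/3$ and $s_i=\sin^2\theta_i$ in~\eqref{eq:weights}. Then~\eqref{eq:T} gives $P(x)=\frac29(1-S(s))$. Each weight is the square of a constant multiple of $\sin\theta_i$ or $\cos\theta_i$. So each summand $x_\bv f_\bv(x)^2$ in~\eqref{eq:cert} is the square of a polynomial of degree at most $N$ in the six quantities $\sin\theta_i$ and $\cos\theta_i$. Put $\varepsilon:=\frac92\alpha-1$. Collecting these polynomials into a vector and rescaling, we obtain a real vector-valued $Q$ with
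\begin{equation}\label{eq:Q}
\|Q(\theta)\|^2=\varepsilon+S(\sin^2\theta_1,\sin^2\theta_2,\sin^2\theta_3)\quad\text{for all }\theta\in\mathbb R^3,
\end{equation}
where the norm is Euclidean. Setting $\theta=0$ shows that $\varepsilon\ge0$.

Let $\tau\in(0,1/2]$ be a small absolute constant, to be chosen below, and suppose that $\varepsilon\le\tau^7N^{-6}$. Fix $u\in[-1,1]^3$ and define
\[
g(z):=N^3\,Q(zu/N).
\]
Every coordinate of $g$ is a linear combination of functions $e^{i\omega z}$ with $|\omega|\le1$. For real $z$, equation~\eqref{eq:Q} and the inequality $|\sin t|\le|t|$ give $\|g(z)\|^2\le1+3z^6$. Hence $\|g(z)\|\le2\max\{1,|z|^3\}$.

Let $\xi$ be a real unit vector. The entire function $\langle\xi,g(z)\rangle(\sin z/z)^3$ has exponential type at most $4$ and is bounded by $2$ on $\mathbb R$. For complex $|z|\le1$ we have $|\sin z/z|^3\ge(2-\sinh1)^3>1/2$. So Lemma~\ref{LEM:PL} yields
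\[
|\langle\xi,g(z)\rangle|\le4e^4<220\quad\text{whenever }|z|\le1.
\]
By Cauchy's estimates, and since $\xi$ was arbitrary, every Taylor coefficient of $g$ at $0$ has norm at most $220$.

Let $R$ be the Taylor polynomial of degree $3$ at the origin of the map $u\mapsto(N/\tau)^3Q(\tau u/N)$. Then $\tau^3R(u)$ is the sum of the terms of degree at most $3$ in the Taylor series of $g(z)$, evaluated at $z=\tau$. Thus
\begin{equation}\label{eq:R}
\bigl\|\tau^{-3}g(\tau)-R(u)\bigr\|\le220\,\tau^{-3}\sum_{j\ge4}\tau^j\le440\,\tau .
\end{equation}
On the other hand, put $\sigma_i:=(N/\tau)^2\sin^2(\tau u_i/N)$, so that $|\sigma_i-u_i^2|\le\tau^2/3$. Since $S$ is a cubic form, \eqref{eq:Q} gives
\[
\bigl\|\tau^{-3}g(\tau)\bigr\|^2=\varepsilon N^6\tau^{-6}+S(\sigma_1,\sigma_2,\sigma_3)=M(u)+O(\tau).
\]
Together with~\eqref{eq:R}, this shows that $\bigl|\|R(u)\|^2-M(u)\bigr|\le C_0\tau$ for all $u\in[-1,1]^3$, where $C_0$ is an absolute constant.

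Now $\|R\|^2$ is a sum of squares of polynomials of degree at most $3$. If we choose $\tau<\kappa/C_0$, then this contradicts Lemma~\ref{LEM:CL}. Hence $\varepsilon>\tau^7N^{-6}$, and the theorem holds with $c=2\tau^7/9$.
\end{proof}

For extended certificates we let $X,Y,Z$ depend on $s$ in such a way that the degree term becomes negligible.

\begin{proof}[Proof of Theorem~\ref{THM:extended}]
Suppose that~\eqref{eq:ext} holds. Regard $P$, through~\eqref{eq:weights} and~\eqref{eq:T}, as a polynomial in $X,Y,Z$ and $s$. It is homogeneous of degree $3$ in $X,Y,Z$, and it differs from $6XYZ$ only by terms of degree at least $2$ in $s$. On the plane $X+Y+Z=1$, the function $XYZ$ has a non-degenerate critical point at $(1/3,1/3,1/3)$. By the implicit function theorem there are real analytic functions
\[
X(s),\ Y(s),\ Z(s)=\frac13+O(|s|^2),
\]
defined near $s=0$ and summing to $1$, at which $\partial_XP=\partial_YP=\partial_ZP$. By Euler's identity the common value is $3P$. From now on $x$ is the corresponding weighting, for small $s$ with non-negative entries. Equation~\eqref{eq:T} gives
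\begin{equation}\label{eq:loss}
\frac29-P(x)=\frac29S(s)+O(|s|^4).
\end{equation}

We claim that $D_h(x)=O(|s|^4)$. Since $X\partial_XP=3(x_Ad_A+x_ad_a)$, the choice of $X,Y,Z$ gives
\[
x_A(d_A-P)+x_a(d_a-P)=0 .
\]
So the joint contribution of $A$ and $a$ to $D_h(x)$ is
\begin{equation}\label{eq:three}
x_a\,\bigl(h_a(x)-h_A(x)\bigr)\,(d_a-P).
\end{equation}
The first factor is $O(|s|)$. The second factor is also $O(|s|)$, because $T[a,\bw]=T[A,\bw]$ whenever all entries of $\bw$ lie in $\{A,B,C\}$, and the remaining sequences $\bw$ have total weight $O(|s|)$. For the third factor, note that
\begin{align*}
\frac{d_a}2&=x_Bx_C+x_bx_B+x_cx_A+x_bx_c\\
&=YZ+x_b(Y-Z)+x_c(X-Y)+O(|s|^2)=\frac19+O(|s|^2).
\end{align*}
With~\eqref{eq:loss}, this gives $d_a-P=O(|s|^2)$. Hence~\eqref{eq:three} is $O(|s|^4)$. The pairs $B,b$ and $C,c$ are symmetric, and the claim follows.

Now substitute $s_i=u_i^2$. Each weight becomes the square of a function of $u$ that is real analytic near $0$, and so does each summand $x_\bv f_\bv(x)^2$. At $u=0$ the weighting is uniform on the edge $ABC$, so $m(x)=m_0+O(|u|^2)$ with $m_0>0$. Thus~\eqref{eq:ext} and~\eqref{eq:loss} provide finitely many real analytic functions $q_j$ with
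\[
\sum_jq_j(u)^2=\frac29\,m_0\,M(u)+O(|u|^8).
\]
Every $q_j$ is therefore $O(|u|^3)$. Comparing the terms of degree $6$ expresses $M$ as a sum of squares of cubic forms, which contradicts Lemma~\ref{LEM:CL}.
\end{proof}

It remains to treat concentrated weightings. The merging step below is that of Motzkin and Straus~\cite{MS}.

\begin{proof}[Proof of Theorem~\ref{THM:concentrated}]
Suppose that the theorem fails. Then there are $3$-graphs $G_n$ with optimal weightings $x^{(n)}$ such that $\lambda(G_n)>\alpha$, $\lambda(G_n)\to\alpha$, and $x^{(n)}$ gives weight $1-o(1)$ to a set of at most $k$ vertices. Delete all vertices of weight zero. After passing to a subsequence, we may assume that these sets induce the same $3$-graph on a common set $K$, and that $\|x^{(n)}-y\|_1\to0$ for some weighting $y$ supported on $K$. In particular, $P(y)=\alpha$.

There are only finitely many $3$-graphs of any given order. So, for every fixed $m$ and all large $n$,
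\begin{equation}\label{eq:small}
\text{every subgraph of $G_n$ with at most $m$ vertices has Lagrangian at most $\alpha$.}
\end{equation}

Every vertex $v$ of $G_n$ satisfies $d_v(x^{(n)})=\lambda(G_n)$. Hence
\[
|d_v(y)-\alpha|\le2\|x^{(n)}-y\|_1+\lambda(G_n)-\alpha=o(1)
\]
uniformly in $v$. But $d_v(y)$ depends only on the part of the link of $v$ inside $K$, so it takes values in a fixed finite set. Thus, for large $n$, we have $d_v(y)=\alpha$ for all $v$. This means that
\begin{equation}\label{eq:neutral}
P(y,y,z)=\alpha\quad\text{for every weighting $z$ of $G_n$.}
\end{equation}

Among the weightings $z$ of $G_n$ that maximise $P(y,z,z)$, choose one with minimum support. Then
\[
P(y,z,z)\ge P(y,x^{(n)},x^{(n)})=\sum_vy_vd_v(x^{(n)})=\lambda(G_n)>\alpha .
\]
Every pair $uv$ in the support of $z$ forms an edge with some vertex of $K$. Otherwise $P(y,z,z)$ would change linearly when weight is moved between $u$ and $v$, and we could shrink the support. Colour $uv$ by such a vertex of $K$.

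Fix an integer $t$ with $\frac49(1-1/t)>\alpha$. A monochromatic $t$-clique, together with its colour, would give a subgraph with $t+1$ vertices and Lagrangian at least $\frac49(1-1/t)$, contrary to~\eqref{eq:small}. By Ramsey's theorem, the size of the support of $z$ is therefore bounded in terms of $k$ and $t$.

Finally, \eqref{eq:neutral} gives
\[
P\bigl(y+\eta(z-y)\bigr)=\alpha+3\eta^2\bigl(P(y,z,z)-\alpha\bigr)+O(\eta^3),
\]
which exceeds $\alpha$ for small $\eta>0$. The support of this weighting has size bounded independently of $n$, and this contradicts~\eqref{eq:small}.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

Our obstruction also applies to Tur\'an problems whose answer is known. Let $F_0$ be the $3$-graph on eight vertices with edges $pqv_i$ for $i\in[3]$ and $v_iv_jw_{ij}$ for $1\le i<j\le3$. Let $\mathcal F_0$ consist of $F_0$ and all $3$-graphs with at most seven vertices and Lagrangian larger than $2/9$.

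\begin{proposition}
We have $\pi(\mathcal F_0)=2/9$, and the conclusions of Theorems~\ref{THM:gap} and~\ref{THM:extended} hold for $\mathcal F_0$.
\end{proposition}

\begin{proof}
Every pair of vertices of $T$ lies in at most two edges, whereas a homomorphism from $F_0$ must be injective on $\{v_1,v_2,v_3\}$. As $\lambda(T)=2/9$, it follows that $T$ is $\mathcal F_0$-hom-free. This gives the second assertion and the bound $\pi(\mathcal F_0)\ge2/9$.

For the upper bound, recall that $\pi(\mathcal F_0)$ is the supremum of $\lambda(G)$ over all $\mathcal F_0$-hom-free $G$, see~\cite{Keevash}. We may assume that $G$ covers pairs and has an optimal weighting $x$ with full support. Let $n$ be its order. If $n\le7$, then $\lambda(G)\le2/9$ by the definition of $\mathcal F_0$. Let $n\ge8$. No pair lies in three edges, since otherwise $F_0\to G$. Hence
\[
n\lambda(G)=\sum_vd_v(x)\le4\sum_{u<v}x_ux_v\le2(1-1/n),
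\]
and $\lambda(G)\le14/64<2/9$.
\end{proof}

Theorem~\ref{THM:extended} concerns exact identities only. It does not exclude multipliers that vanish on tripartite $3$-graphs, nor a proof that combines an approximate flag algebra bound with a separate stability argument. Such a stability argument would have to treat every $T_n$, which suggests the following question.

\begin{problem}
Describe all $3$-graphs that cover pairs, have Lagrangian $2/9$, and have an optimal weighting with full support.
\end{problem}

\small
\begin{thebibliography}{99}

\bibitem{BT} R.~Baber and J.~Talbot. Hypergraphs do jump. \emph{Combin. Probab. Comput.}, 20:161--171, 2011.

\bibitem{BRST} G.~Blekherman, A.~Raymond, M.~Singh and R.~R.~Thomas. Simple graph density inequalities with no sum of squares proofs. \emph{Combinatorica}, 40:455--471, 2020.

\bibitem{Boas} R.~P.~Boas. \emph{Entire Functions}. Academic Press, 1954.

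\bibitem{CL} M.-D.~Choi and T.-Y.~Lam. Extremal positive semidefinite forms. \emph{Math. Ann.}, 231:1--18, 1977.

\bibitem{Erdos64} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{FR} P.~Frankl and V.~R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem{GS} B.~Gillott and B.~R.~Shaw. A note on hypergraph non-jumps. arXiv:2612.05804, 2026.

\bibitem{HN} H.~Hatami and S.~Norine. Undecidability of linear inequalities in graph homomorphism densities. \emph{J. Amer. Math. Soc.}, 24:547--565, 2011.

\bibitem{HLLMZ} J.~Hou, H.~Li, X.~Liu, D.~Mubayi and Y.~Zhang. Hypergraphs with infinitely many extremal constructions. \emph{Discrete Analysis}, 2023.

\bibitem{Keevash} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, pages 83--140. Cambridge University Press, 2011.

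\bibitem{LiLiuTuring} H.~Li and X.~Liu. Turing universality, computability, and incompleteness in hypergraph Tur\'an theory. arXiv:2609.04295, 2026.

\bibitem{LiLiuUniform} H.~Li and X.~Liu. On the structure of uniform Tur\'an densities. arXiv:2610.07049, 2026. (Also listed under the title \emph{On possible Tur\'an densities under general uniformity conditions}.)

\bibitem{LM} X.~Liu and D.~Mubayi. The number $4/9$ is a non-jump for $3$-graphs. arXiv:2605.13567, 2026.

\bibitem{LP23} X.~Liu and O.~Pikhurko. Hypergraph Tur\'an densities can have arbitrarily large algebraic degree. \emph{J. Combin. Theory Ser. B}, 161:407--416, 2023.

\bibitem{LP26} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914, 2026.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{Razborov} A.~A.~Razborov. Flag algebras. \emph{J. Symbolic Logic}, 72:1239--1282, 2007.

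\bibitem{Reznick} B.~Reznick. Some concrete aspects of Hilbert's 17th problem. \emph{Contemp. Math.}, 253:251--272, 2000.

\bibitem{Stengle} G.~Stengle. Complexity estimates for the Schm\"udgen Positivstellensatz. \emph{J. Complexity}, 12:167--174, 1996.

\end{thebibliography}

\end{document}
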